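\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ex}{\operatorname{Ex}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Termination of the relative MMP without $\QQ$-factoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
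Koll\'ar described the minimal model program with scaling of an exceptional divisor, assuming that its steps exist and that it terminates. We prove termination in every dimension, over perfect fields of any positive characteristic, for dlt pairs with a suitable log resolution whose boundary contains every exceptional divisor with positive coefficient. No MMP in lower dimensions is assumed. The main tool is a lower bound for the size of a flip, obtained from the Cartier operator.
\end{abstract}

\maketitle

Let $g:X\to Y$ be a projective, birational morphism and $(X,\Theta)$ a dlt pair such that $K_X+\Theta$ is numerically equivalent over $Y$ to an exceptional divisor. Koll\'ar \cite[Thm.2]{Kol} showed that the MMP over $Y$ with scaling of a general exceptional divisor behaves like a $\QQ$-factorial MMP, and he described its end result. His theorem comes with 2 provisos.
\begin{itemize}
\item (Existence) The contractions and flips that the program asks for exist.
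\item (Termination) There are only finitely many of them.
\end{itemize}
In positive characteristic, both hold for log resolutions of 3-folds \cite[Thm.9]{Kol}. For 4-folds with $p>5$, Hacon and Witaszek run a terminating MMP when $X$ and $Y$ are $\QQ$-factorial and $\ex(g)\subset\lfloor\Theta\rfloor$, assuming standard coefficients or resolution of singularities \cite[Thm.1.1]{HWi}; see also \cite{Wal}. These proofs rest on the MMP in one dimension less.

In characteristic 0, termination results of this kind go back to \cite{Bir, HX, OX}. Over $\mathbb C$, termination with ample scaling is now known for all log canonical pairs \cite[Cor.1.2]{HH}. These results depend on vanishing theorems that fail in characteristic $p$.

Theorem~\ref{main.thm} removes the second proviso, in every dimension and for every $p>0$. It applies to all log resolutions with an ample exceptional divisor, if the exceptional divisors are given coefficients in $(0,1]$. This includes the coefficient 1 case, which is the one used to construct dlt modifications.

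We do not prove that the steps exist, and we do not treat mixed characteristic. One pattern of coefficients also remains open, see Paragraph~\ref{open.say}.

Two ideas are borrowed from characteristic 0. Han, Qi and Zhuang \cite{HQZ} use a fixed linear system to bound the local volumes along an MMP of general type. Hacon and Wang \cite{HWa}, building on preprints of OpenAI, show that late flips change the discrepancies very little, and that a flip cannot do so if the Cartier index is bounded. We bound the size of a flip directly, without controlling any index. This is done in Section~2. Section~1 reduces the theorem to this bound, and Section~3 gives applications.

\section{Termination with scaling of an exceptional divisor}

We work over a perfect field $k$ of characteristic $p>0$. Birational transforms on $X^j$ are denoted by an upper index $j$. Log resolutions are projective, and $A_{X,\Theta}$ denotes the log discrepancy.

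\begin{defn}[Steps of the MMP]\label{steps.defn}
Let $X$ be a normal variety, projective over $Y$, and $D$ an $\RR$-Cartier divisor on $X$. A {\it $D$-negative step} is a diagram
$$
X\stackrel{\phi}{\longrightarrow} Z\stackrel{\psi}{\longleftarrow} X^+
$$
of birational morphisms of normal varieties, projective over $Y$, such that $\psi$ is small, $-D$ is $\phi$-ample, and $D^+$ is $\RR$-Cartier and $\psi$-ample. Let $N\subset Z$ be the smallest closed set outside which $\phi$ and $\psi$ are isomorphisms. We allow $N=\emptyset$, and call such a step {\it trivial.} On any normal common model of $X$ and $X^+$, the negativity lemma \cite[3.39]{KM} gives the following.
\begin{enumerate}
\item The pull-back of $D$ minus the pull-back of $D^+$ is effective, and its support is the preimage of $N$.
\item If $L$ and $L^+$ are $\RR$-Cartier and $L\equiv_Z0$, then their pull-backs agree.
\end{enumerate}
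(For (1), note that on the normalized graph the difference is exceptional and anti-ample over $Z$.)

The {\it $(X,\Theta)$-MMP with scaling of $H$} is meant in the sense of \cite[Def.1]{Kol}. It starts with $X^1=X$ and consists of nontrivial $(K_{X^j}+\Theta^j)$-negative steps
$$
X^j\stackrel{\phi_j}{\longrightarrow} Z^j\stackrel{\psi_j}{\longleftarrow} X^{j+1},
$$
together with positive numbers $r_0>r_1>\cdots$. The $H^j$ are $\RR$-Cartier, $K_{X^j}+\Theta^j+tH^j$ is ample over $Y$ for $r_j<t<r_{j-1}$, and for $t=r_j$ it defines the contraction $\phi_j$. The program stops when $K_{X^j}+\Theta^j$ is nef over $Y$.
\end{defn}

\begin{thm}\label{main.thm}
Let $g:X\to Y$ be a projective, birational morphism of normal varieties over a perfect field of characteristic $p>0$, with reduced exceptional divisor $E=\sum E_i$. As in \cite[Thm.2]{Kol}, assume that
\begin{enumerate}
\item[(i)] $(X,\Theta)$ is dlt and the $E_i$ are $\QQ$-Cartier,
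\item[(ii)] $K_X+\Theta\equiv_Y E_\Theta=\sum e_iE_i$,
\item[(iii)] $H=\sum h_iE_i\leq 0$ and $\supp H=\ex(g)$,
\item[(iv)] $K_X+\Theta+r_0H$ is $g$-ample for some $r_0>0$, and
\item[(v)] the $h_i$ are linearly independent over the field generated by the $e_i$.
\end{enumerate}
Assume in addition that
\begin{enumerate}
\item[(vi)] there is a log resolution $\pi:\tilde X\to X$ of $(X,\Theta+E)$ whose exceptional divisors have discrepancy $>-1$ for $(X,\Theta)$ and support a $\pi$-ample divisor, and
\item[(vii)] the numbers $0$ and $1$ do not both occur as coefficients in $\Theta$ of divisors $E_i$ with $e_i<0$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item The $(X,\Theta)$-MMP with scaling of $H$ has only finitely many steps.
\item If its steps exist, then it ends with a minimal model $g_m:X^m\to Y$. The $E_i^m$ are $\QQ$-Cartier, $\ex(g_m)$ supports a $g_m$-ample $\RR$-divisor, and $-E^m_\Theta$ is effective and its support is a union of fibers of $g_m$.
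\end{enumerate}
Furthermore, if we assume only (i--vi), then
\begin{enumerate}\setcounter{enumi}{2}
\item for every $r>0$, only finitely many steps have $r_j\geq r$.
\end{enumerate}
\end{thm}

\noindent{\it Remark \ref{main.thm}.4.} Condition (vi) holds, with $\pi$ the identity, if $X$ is smooth and $\Theta+E$ has simple normal crossing (snc) support. Condition (vii) holds if $E\subset\supp\Theta$, and also if $(X,\Theta)$ is klt. The main case is $r_j\to 0$ with $\lfloor\Theta\rfloor\neq0$. There we have to follow the MMP on the log canonical centers, where the log canonical class need not be big.
\medskip

Proof. Assertion (2) follows from (1) and \cite[Thm.2]{Kol}. For (1) and (3), assume that we have an infinite sequence of steps and set $r_\infty:=\lim r_j$.

The $E_i^j$ are $\QQ$-Cartier by \cite[Thm.2]{Kol}, so $K_{X^j}+\Theta^j\equiv_YE^j_\Theta$ by (\ref{steps.defn}.2). We also need the following observation from the proof of that theorem. Let $C,C'$ be curves contracted by $\phi_j$, and set $e:=(E_\Theta^j\cdot C)$ and $e':=(E_\Theta^j\cdot C')$. Since $E_\Theta^j+r_jH^j$ is trivial on both curves,
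$$
\textstyle\sum h_i\bigl(e'(E_i^j\cdot C)-e(E_i^j\cdot C')\bigr)=0.
$$
Every summand vanishes by (v). Thus each $E_i^j$ is numerically equivalent over $Z^j$ to a real multiple of $H^j$.

We make no further use of (v), or of the irreducibility of the $E_i$. So we may assume that $k$ is algebraically closed. Passing to a member of a finite affine cover, we may assume that $Y$ is affine. Some steps may become trivial, but infinitely many do not. We show that this contradicts Proposition~\ref{special.prop}.

Assume first that $r_\infty=0$ and (vii) holds. Set $F:=\sum_{e_i<0}|e_i|E_i$. The divisor $E_\Theta^j+r_jH^j$ is nef and exceptional, hence $\leq 0$. So every $E_i$ with $e_i>0$ is eventually contracted, and $E_\Theta^j=-F^j$ for $j\gg0$.

If $F$ and $\lfloor\Theta\rfloor$ have no common component, then $F$ contains no log canonical center by (vi), and Proposition~\ref{special.prop} applies. Otherwise $\supp F\subset\supp\Theta$ by (vii), and we first replace $\Theta$ by $\Theta-\epsilon F$ with $0<\epsilon\ll1$. All steps are negative for the new pair. For $j\gg0$ this holds since $K_{X^j}+\Theta^j-\epsilon F^j\equiv_Y-(1+\epsilon)F^j$, and for the finitely many other $j$ since ampleness is an open condition.

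Assume next that $r_\infty>0$. Set $L:=\frac{r_\infty}{r_0-r_\infty}(K_X+\Theta+r_0H)$. Then $L$ is ample, and $K_X+\Theta+L$ is a positive multiple of $K_X+\Theta+r_\infty H$. Write $K_{\tilde X}+\tilde\Theta=\pi^*(K_X+\Theta)$, and let $\tilde\Theta^{=1}$ be the part with coefficient 1. Choose a $\pi$-exceptional $G\geq0$ such that $-G$ is $\pi$-ample. For $0<\delta\ll\epsilon\ll1$, the divisor $\pi^*L-\epsilon G+\delta\tilde\Theta^{=1}$ is ample. By Bertini's theorem it is $\RR$-linearly equivalent to some $L'\geq0$ such that
$$
\tilde\Theta':=\tilde\Theta+\epsilon G-\delta\tilde\Theta^{=1}+L'
$$
has coefficients $<1$ and forms an snc divisor with $\ex(\pi)$. Set $\Theta':=\pi_*\tilde\Theta'$. Then $K_X+\Theta'\sim_{\RR}K_X+\Theta+L$ and $(X,\Theta')$ is klt, with log resolution $\pi$. The argument of the previous case now applies to $\Theta'$, with $E_\Theta+r_\infty H$ in place of $E_\Theta$ and $r_j-r_\infty$ in place of $r_j$. \qed
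\medskip

Until the end of Section~2, $k$ is algebraically closed and $Y$ is an affine variety. Unless we say otherwise, a {\it valuation} is the order of vanishing along a prime divisor on a normal birational model that is projective over $Y$.

\begin{prop}\label{special.prop}
Let $X$ be projective over $Y$ and $\Theta$ a boundary. Assume that $(X,\Theta)$ has a log resolution $\pi:\tilde X\to X$ whose exceptional divisors have discrepancy $>-1$. Consider an infinite sequence of $(K_{X^j}+\Theta^j)$-negative steps $X^j\to Z^j\leftarrow X^{j+1}$, starting with $X^1=X$.

Let $H$ be an $\RR$-divisor and $F=\sum f_iF_i$, where $f_i>0$ and the $F_i$ are effective $\ZZ$-divisors that contain no log canonical center. Assume that all the $H^j$ and $F_i^j$ are $\RR$-Cartier, and that there is a strictly decreasing sequence $r_j\to0$ such that, for $j\gg0$,
\begin{enumerate}
\item $-F^j+tH^j$ is ample for $r_j<t<r_{j-1}$, and
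\item $F^j\equiv_{Z^j}r_jH^j$, and each $F_i^j$ is numerically equivalent over $Z^j$ to a real multiple of $H^j$.
\end{enumerate}
Then all but finitely many of the steps are trivial.
\end{prop}

Proof. We follow Shokurov's special termination \cite[Sec.7]{K+}, \cite{Fuj}, with Proposition~\ref{small.prop} taking the place of the MMP in lower dimensions. Let $N_j\subset Z^j$ be as in Definition~\ref{steps.defn}, and $\Delta_j$ the difference in (\ref{steps.defn}.1) for $D=K_{X^j}+\Theta^j$. By (1--2) and (\ref{steps.defn}.2), for $j\gg0$ the $j$th step is also $(-F^j+tH^j)$-negative for every $t<r_j$.

Write $K_{\tilde X}+\tilde\Theta=\pi^*(K_X+\Theta)$. A {\it stratum} is either $\tilde X$ or an irreducible component of an intersection of components of $\tilde\Theta^{=1}$. Note that $\pi$ is an isomorphism at its generic point. Call a stratum {\it persistent} if all the steps are isomorphisms at its generic point. For a persistent stratum $W$, let $W^j\subset X^j$ be its birational transform. We prove by induction on $\dim W$ that
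$$
\phi_j(W^j)\cap N_j=\emptyset\quad\mbox{for } j\gg0.
\eqno{(\ref{special.prop}.3)}
$$
This is clear if $\dim W=0$, and the case $W=\tilde X$ is the proposition.

Let $T^j$ and $V^j$ be the normalizations of $W^j$ and $\phi_j(W^j)$. We get birational morphisms $T^j\to V^j\leftarrow T^{j+1}$. Adjunction gives an snc divisor $B_W$ on $W$ with coefficients $\leq1$. Repeated adjunction along a flag of strata, normalizing each time, gives boundaries $B^j$ such that
$$
K_{T^j}+B^j\sim_{\RR}(K_{X^j}+\Theta^j)|_{T^j}.
$$
Their coefficients lie in a set that depends only on $\Theta$ and satisfies the descending chain condition. This uses only the classification of log canonical surface pairs, which holds in every characteristic; see \cite[Secs.3.3 and 4.1]{K13}. Since adjunction commutes with birational pull-back, for every valuation $v$ of $k(W)$ we have
$$
a_j(v):=A_{T^j,B^j}(v)=A_{W,B_W}(v)+\textstyle\sum_{i<j}v(\Delta_i).
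\eqno{(\ref{special.prop}.4)}
$$
Here $\Delta_i$ is restricted to a common model of $T^i$ and $T^{i+1}$. The restriction is effective and its support is the preimage of $N_i$.

\medskip
{\it Step 1: Comparison with a klt pair.} Choose $j_0$ with the following properties. For every stratum that is not persistent, some step before the $j_0$th fails to be an isomorphism at its generic point. For $j\geq j_0$, (1--2) hold, and (\ref{special.prop}.3) holds for every persistent $W'\subsetneq W$. Let $\Sigma^j\subset T^j$ be the preimage of the union of these $W'^j$, and $U^j\subset V^j$ the complement of the image of $\Sigma^j$. For $j\geq j_0$, the map $T^j\dashrightarrow T^{j+1}$ is an isomorphism near $\Sigma^j$ and takes it to $\Sigma^{j+1}$, and $U^j$ contains the preimage of $N_j$.

Take a normal common model of $W,T^1,\dots,T^{j_0}$. Let $\xi$ be a point of it that lies over a component $W'$ of $B_W^{=1}$, but not in the support of $\sum_{i<j_0}\Delta_i$. The steps before the $j_0$th are isomorphisms near the images of $\xi$. So $W'$ is persistent and $\xi$ lies over $\Sigma^{j_0}$. Hence there is a $\delta>0$ such that, over $T^{j_0}\setminus\Sigma^{j_0}$, the divisor $\sum_{i<j_0}\Delta_i$ is at least the pull-back of $\delta B_W^{=1}$.

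Let $B$ be the positive part of $B_W-\delta B_W^{=1}$. It is snc, with coefficients in $[0,1)$. By (\ref{special.prop}.4),
$$
a_j(v)\geq A_{W,B}(v)\quad\mbox{if $j\geq j_0$ and $v$ has a center on $U^j$.}
\eqno{(\ref{special.prop}.5)}
$$

\medskip
{\it Step 2: Extracted divisors.} Let $j\geq j_0$, and let $v$ be given by a prime divisor of $T^{j+1}$ that lies over $N_j$. Then
$$
A_{W,B}(v)\leq a_j(v)<a_{j+1}(v)\leq1.
$$
Only finitely many $v$ satisfy $A_{W,B}(v)<1$. (For an snc pair, the proof of \cite[2.36]{KM} only blows up strata.) For a given $v$, every such $j$ strictly lowers $1-a_{j+1}(v)$, which is a coefficient of $B^{j+1}$ or 0. By the descending chain condition this happens only finitely many times.

After increasing $j_0$, no prime divisor of $T^{j+1}$ lies over $N_j$ for $j\geq j_0$. Move $H$ in its $\RR$-linear equivalence class so that its support does not contain $W^1$. Then, for $j\geq j_0$, the restrictions of $H^j$ and $F_i^j$ to $T^j$ are the birational transforms of the restrictions of $H^{j_0}$ and $F_i^{j_0}$ to $T^{j_0}$. Write $H_T$ and $F_T$ for the restrictions of $H^{j_0}$ and $F^{j_0}$.

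\medskip
{\it Step 3: $F_T$ is vertical.} By (1), $-F_T+tH_T$ becomes ample on some $T^j$ for arbitrarily small $t>0$, and the steps leading there are negative for it. By (\ref{steps.defn}.1) it is $\RR$-linearly equivalent to an effective divisor. If the generic fiber of $T^{j_0}$ over its image in $Y$ has positive dimension, take degrees on it and let $t\to0$. Since $F_T\geq0$, we conclude that $F_T$ is {\it vertical,} that is, none of its components dominates the image of $T^{j_0}$ in $Y$. If the generic fiber is finite, this is automatic.

\medskip
{\it Step 4: Contracted divisors.} Let $j\geq j_0$ and let $P\subset T^j$ be a prime divisor over $N_j$. It is contracted by $T^j\to V^j$, since otherwise it would also appear on $T^{j+1}$. As $F^j$ is ample over $Z^j$, it meets every contracted curve. So $P$ lies over the image of $\supp F_T$ in $Y$. By Step~3, only finitely many prime divisors of $T^{j_0}$ do so, and each is contracted at most once. After increasing $j_0$ again, no prime divisor of $T^j$ or $T^{j+1}$ lies over $N_j$ for $j\geq j_0$.

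\medskip
Now $T^j\to V^j\leftarrow T^{j+1}$ are small. By (\ref{special.prop}.5) and Step~3, Proposition~\ref{small.prop} applies, once we clear denominators in the restrictions of the $F_i$. Thus these morphisms are isomorphisms for $j\gg0$. The restriction of $\Delta_j$ is then a divisor on $T^j$ itself. Its support is the preimage of $N_j$, which contains no divisor. So this preimage is empty, proving (\ref{special.prop}.3). \qed

\begin{prop}\label{small.prop}
Let $W$ be a smooth variety, projective over $Y$, and $B$ an snc divisor on $W$ with coefficients in $[0,1)$. Let
$$
T^1\to V^1\leftarrow T^2\to V^2\leftarrow\cdots
$$
be small, birational morphisms of normal varieties that are projective over $Y$ and birational to $W$ over $Y$.

On $T^1$, let $H$ be an $\RR$-divisor and $F=\sum f_iF_i$, where $f_i>0$ and the $F_i$ are effective, vertical $\ZZ$-divisors. Assume that all the $H^j$ and $F_i^j$ are $\RR$-Cartier, and that (\ref{special.prop}.1--2) hold for $T^j\to V^j$, with a strictly decreasing sequence $r_j\to0$.

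Assume also that there are $B^j\geq0$ such that $-(K_{T^j}+B^j)$ is $\RR$-Cartier and ample over $V^j$, and open sets $U^j\subset V^j$ containing the image of the exceptional set of $T^j\to V^j$, such that
$$
A_{T^j,B^j}(v)\geq A_{W,B}(v)\quad\mbox{whenever $v$ has a center on $U^j$.}
\eqno{(\ref{small.prop}.1)}
$$
Then $T^j\to V^j\leftarrow T^{j+1}$ are isomorphisms for $j\gg0$.
\end{prop}

Proof. By Stein factorization we may assume that $Y=\spec R$ with $R=H^0(W,\OO_W)$. Drop finitely many steps so that (\ref{special.prop}.1--2) always hold. Pick $t_0\in(r_1,r_0)$. Replacing $H$ by $-F+t_0H$ and $r_j$ by $r_j/(t_0-r_j)$ for $j\geq1$, we may assume that $H$ is ample on $T^1$. Note that $F^j,H^j$ and $-F^{j+1},-H^{j+1}$ are ample over $V^j$.

If $L$ is a divisor on $T^1$ and $L^j$ is $\RR$-Cartier, write $v_j(L):=v(L^j)$. Set
$$
\mu_j(v):=v_j(H)-v_1(H).
$$
By (\ref{steps.defn}.1--2) we have
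$$
0\leq v_{j+1}(F)-v_j(F)=r_j\bigl(\mu_{j+1}(v)-\mu_j(v)\bigr).
\eqno{(\ref{small.prop}.2)}
$$
In particular $\mu_j(v)\geq0$.

Choose a very ample Cartier divisor $L$ on $T^1$ such that $L-H$ is ample. Let $b\in R$ be given by Lemma~\ref{lip.lem} for $T^1,L,F$. Since the $F_i$ are vertical, after multiplying $b$ by another function we may assume that $\dv b\geq F_i$ for every $i$. Then
$$
0\leq v_j(F_i)\leq v(b)\quad\mbox{for all } i,j,v.
\eqno{(\ref{small.prop}.3)}
$$

\medskip
{\it Claim \ref{small.prop}.4.} $\mu_j(v)\leq v(b)$ for all $j$ and $v$.
\medskip

Pick $t>0$ such that $-F^j+tH^j$ is ample. Choose effective divisors $D\sim_{\RR}-F+tH$ and $D'\sim_{\RR}L-H$ such that $v_j(D)=0$ and $v_1(D')=0$. Then $M:=F+D+tD'$ satisfies $M\sim_{\RR}tL$ and $M\geq F$. Since $v_1-v_j$ vanishes on principal divisors,
$$
v_1(M)=v_1(F)+(v_1-v_j)(-F+tH)=v_j(F)-t\mu_j(v).
$$
Let $M'$ be as in Lemma~\ref{lip.lem}. It is a real combination of principal divisors and $M'\geq F$, so $v_j(F)\leq v(M')\leq v_1(M)+tv(b)$. This proves the claim.

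\medskip
Now we use the notation of Paragraph~\ref{setup.say}. Choose $\lambda>0$ and $H'\sim_{\RR}\lambda H$ such that $H'\geq P_{T^1}$. Then choose an effective $\ZZ$-divisor $M_W$ on $W$ such that
$$
v(M_W)\geq v_1(H')+(\lambda+1)v(b)\quad\mbox{for every } v.
$$
This is possible since, on a common model, every divisor is at most the pull-back of some effective divisor on $W$. By Claim~\ref{small.prop}.4, $v_j(H')\leq v(M_W)$ for all $j$. Let $\eta>0$ be the constant given by Proposition~\ref{gap.prop} for $(W,B,M_W)$.

Consider the divisors $G\in\sum\ZZ F_i$ that can be written as
$$
G=sF+\textstyle\sum\eta_iF_i,\quad\mbox{where $s>0$ and $\sum|\eta_i|\leq\eta/2$.}
$$
By Dirichlet's approximation theorem they exist with $s$ arbitrarily large. So $F$ is a limit of the $G/s$, and it lies in the real span of finitely many such $G$. Fix these. By (\ref{small.prop}.2--4), for $j\gg0$ each of them satisfies
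$$
|v_{j+1}(G)-v_j(G)|\leq(sr_j+\eta/2)v(b)\leq\eta\,v(M_W)\quad\mbox{for every } v.
\eqno{(\ref{small.prop}.5)}
$$

Take such a $j$, and assume that $T^j\to V^j$ is not an isomorphism over a point $z$. Let $Z\subset U^j$ be an affine neighborhood of $z$. Since $F^j$ is ample over $V^j$, one of our divisors $G$ is not numerically trivial over $V^j$. By (\ref{special.prop}.2) and (\ref{steps.defn}.2), after possibly changing its sign, $G^j$ and $-G^{j+1}$ are both ample over $V^j$. Let $G_Z$ be its transform on $Z$. Then $G_Z$ is not $\QQ$-Cartier. The algebra $\bigoplus_{i\in\ZZ}I(iG_Z)$ is finitely generated, since its two halves are the section rings of $G^j$ and $-G^{j+1}$ over $Z$.

To check (\ref{gap.prop}.1--3) we use the following remark. Let $T\to Z$ be small and projective, $D$ an $\RR$-Cartier divisor on $T$ with $-D$ ample, and $D_0\leq D$ a $\ZZ$-divisor. Then, for all sufficiently divisible $m$, and all $v$ with a center on $Z$,
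$$
v\bigl(I(mD_0)\bigr)\leq m\,v(D).
\eqno{(\ref{small.prop}.6)}
$$
Indeed, $D$ is a convex combination of finitely many anti-ample, $\QQ$-Cartier $\QQ$-divisors $D_\alpha\geq D_0$, and $I(mD_\alpha)\subset I(mD_0)$ generates $\OO_T(-mD_\alpha)$.

The inequality (\ref{small.prop}.1) says that $v(K_{T^j}+B^j)\leq v(K_W+B)$. So (\ref{small.prop}.6), applied to $K_{T^j}\leq K_{T^j}+B^j$, gives (\ref{gap.prop}.1). Applied to $P_{T^{j+1}}\leq (H')^{j+1}$ it gives (\ref{gap.prop}.2). Applied to $G^{j+1}$ and to $-G^j$, and combined with (\ref{small.prop}.5), it gives (\ref{gap.prop}.3). Thus $G_Z$ is $\QQ$-Cartier by Proposition~\ref{gap.prop}, a contradiction.

So $T^j\cong V^j$. Then $F^{j+1}$ is both anti-ample and numerically trivial over $V^j$, hence $T^{j+1}\cong V^j$. \qed
\medskip

The next lemma replaces a section of an ample divisor by a function on the base, with a loss that is linear in the degree.

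\begin{lem}\label{lip.lem}
Let $T$ be a normal variety, projective over $\spec R$, where $R=H^0(T,\OO_T)$ is a finitely generated $k$-algebra. Let $L$ be a very ample Cartier divisor and $F$ an effective, vertical $\RR$-divisor. Then there is a nonzero $b\in R$ with the following property.

Let $t>0$, let $M\geq F$ be an $\RR$-divisor with $M\sim_{\RR}tL$, and let $v$ be a valuation. Then there is a nonnegative real combination $M'$ of divisors of elements of $R$ such that
$$
M'\geq F\quad\mbox{and}\quad v(M')\leq v(M)+t\,v(b).
$$
\end{lem}

Proof. Set $\tilde R:=\bigoplus_{l\geq0}H^0(T,\OO_T(lL))$. For a section $s$, let $v(s)$ be the value of $v$ on its zero divisor. This extends to a valuation of $\tilde R$ by taking the minimum over the homogeneous parts. Since $M/t$ is a convex combination of divisors of the form $\frac1l(s=0)$ with $s\in\tilde R_l$, it is enough to prove the following.

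\medskip
{\it Claim \ref{lip.lem}.1.} There is a nonzero $b\in R$ such that, for every $l\geq1$, $0\neq s\in\tilde R_l$ and $v$, there are $i\geq1$ and $0\neq f\in R$ satisfying $v(f)\leq i\bigl(v(s)+l\,v(b)\bigr)$, and $\ord_P(f)\geq i\ord_P(s)$ for every component $P$ of $F$.
\medskip

Let $K_0$ be the fraction field of $R$. Choose $x_0,\dots,x_d\in\tilde R_1$ that give a Noether normalization $K_0[x]\subset\tilde R\otimes_RK_0$. There is a nonzero $b_1\in R$ such that $b_1^ls$ is integral over $R[x]$ for all $l$ and $s\in\tilde R_l$; it is enough to arrange this for a finite set of homogeneous generators.

Let $w=\ord_P$ for a component $P$ of $F$. Its restriction to $K_0$ is nontrivial, hence divisorial by \cite[2.45]{KM}. Let $\Lambda\subset K_0$ be its valuation ring, with uniformizer $\varpi$. Let $w_G$ be the Gauss valuation on $K_0[x]$, given by the minimum of $w$ on the coefficients, and $w_1,\dots,w_e$ its extensions to the fraction field of $\tilde R$. We claim that there is a constant $C$ such that
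$$
\min_\alpha w_\alpha(s)\geq w(s)-Cl\quad\mbox{for all $l\geq1$ and $s\in\tilde R_l$.}
\eqno{(\ref{lip.lem}.2)}
$$
Let $S$ be the integral closure of $\Lambda[x]$ in the fraction field of $\tilde R$. It is a graded ring, finite over $\Lambda[x]$, with $S_0=\Lambda$. It consists of the elements of $\tilde R\otimes_RK_0$ on which all the $w_\alpha$ are $\geq0$. The $w_\alpha$ correspond to the minimal primes of $\varpi S$. These are graded, so $w_\alpha$ is also the minimum over the homogeneous parts.

Fix an integer $c\gg0$, and add $cl$ to the values of $w$ and $w_\alpha$ in degree $l$. We get divisorial valuations centered at the same maximal ideal $\varpi S+S_{>0}$. The local ring there is normal and essentially of finite type over $k$. By the Izumi--Rees theorem \cite{Rees, HS}, any two divisorial valuations centered at the maximal ideal of such a ring are bounded on it by constant multiples of each other. So there is a $C'$ such that
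$$
w(s)+cl\leq C'\bigl(\min_\alpha w_\alpha(s)+cl\bigr)\quad\mbox{for } s\in S_l.
$$
The inequality (\ref{lip.lem}.2) is unchanged if we multiply $s$ by a power of $\varpi$. So we may assume that $0\leq\min_\alpha w_\alpha(s)<w(\varpi)$. Then $s\in S_l$ and $w(s)\leq C'(w(\varpi)+cl)$, which proves (\ref{lip.lem}.2).

Now take $s\in\tilde R_l$ and set $s':=b_1^ls$. Its minimal equation over $K_0(x)$,
$$
s'^N+a_1s'^{N-1}+\cdots+a_N=0,
$$
has coefficients in $R[x]$, since $R[x]$ is normal. There is an $i$ with $v(a_i)\leq i\,v(s')$. Since $v\geq0$ on $\tilde R$, some coefficient $f_1\in R$ of $a_i$ satisfies $v(f_1)\leq i\,v(s')$. On the other hand, $\pm a_i$ is the $i$th elementary symmetric function of the conjugates of $s'$. Hence
$$
w(f_1)\geq w_G(a_i)\geq i\min_\alpha w_\alpha(s')\geq i\bigl(w(s)-Cl\bigr).
$$
Take one $C$ for all components $P$ of $F$, and a nonzero $b_2\in R$ with $\ord_P(b_2)\geq C$ for all of them. Then $b:=b_1b_2$ and $f:=f_1b_2^{il}$ satisfy Claim~\ref{lip.lem}.1. \qed

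\section{A lower bound for the size of a flip}

\begin{say}[Notation]\label{setup.say}
Let $W$ be a smooth variety of dimension $n\geq1$, projective over $Y$. Fix a nonzero rational $n$-form $\omega$ and a transcendence basis $\tau_1,\dots,\tau_n$ of $k(W)$. On a normal birational model $Z$, set $K_Z:=\dv\omega$, and let $P_Z$ be the smallest effective divisor such that $\dv\tau_i+P_Z\geq0$ for every $i$. If $Z$ is affine and $D$ is a $\ZZ$-divisor on it, set
$$
I(D):=H^0\bigl(Z,\OO_Z(-D)\bigr)\subset k(W).
$$
The value of a valuation on a fractional ideal is the minimum of its values on the elements.

Throughout, $q=p^e$. An additive map $\phi$ is {\it $q^{-1}$-linear} if $\phi(f^qf')=f\phi(f')$. The Cartier operator $\mathcal C$ on rational $n$-forms gives such a map $\Phi_q$ on $k(W)$, by $\Phi_q(f)\omega=\mathcal C^e(f\omega)$. At a smooth point, if $u$ is a local equation of the canonical divisor, then $\Phi_q(u^{q-1}\cdot\ )$ generates the module of $q^{-1}$-linear endomorphisms of the local ring \cite[Sec.1.3]{BK}. This has 2 consequences.
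\begin{enumerate}
\item If $h\in I\bigl((q-1)K_Z\bigr)$, then $\Phi_q(h\cdot\ )$ maps $\OO_Z$ to itself.
\item (Fedder's criterion \cite{Fed}) Let $\Gamma$ be an effective divisor on $W$ whose equation at a closed point $w$ is not in $\fm_w^{[q]}$. If $\gamma$ is a local equation of $(q-1)K_W+\Gamma$, then $1\in\Phi_q(\gamma\,\OO_{W,w})$.
\end{enumerate}
\end{say}

For a divisor $G$ on $Z$, the product $I(mG)I(-mG)$ measures the failure of $mG$ to be Cartier. The next result says that this failure is either absent or of a definite size. Condition (1) compares the discrepancies of $Z$ with those of a fixed klt pair, and (2) guarantees that $Z$ has many functions of small order.

\begin{prop}\label{gap.prop}
Let $B$ be an snc divisor on $W$ with coefficients in $[0,1)$, and $M$ an effective $\ZZ$-divisor on $W$. Then there is an $\eta>0$ with the following property.

Let $Z$ be a normal, affine variety over $Y$, birational to $W$ over $Y$, and $G$ a $\ZZ$-divisor on $Z$ such that $\bigoplus_{i\in\ZZ}I(iG)$ is finitely generated. Assume that there is an $m\geq1$ such that, for every valuation $v$ with a center on $Z$,
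\begin{enumerate}
\item $v\bigl(I(mK_Z)\bigr)\leq m\,v(K_W+B)$,
\item $v\bigl(I(mP_Z)\bigr)\leq m\,v(M)$, and
\item $v\bigl(I(mG)\bigr)+v\bigl(I(-mG)\bigr)\leq m\eta\,v(M)$.
\end{enumerate}
Then $G$ is $\QQ$-Cartier.
\end{prop}

Proof. Fix a normal, projective compactification of $W$ and a projective embedding of it. The multiplicity of an effective divisor at a point of $W$ is at most the degree of its closure. The divisors of zeros and poles of a function have the same degree. So there is a $C>0$ such that, at every point of $W$, the multiplicity of $M$ is $\leq C$, and that of the zero divisor $(Q)_0$ is $\leq C\deg Q$ for every nonzero $Q\in k[\tau_1,\dots,\tau_n]$.

Let $\beta\in[0,1)$ be an upper bound for the coefficients of $B$. Choose $\epsilon>0$ with $\beta+3C\epsilon<1$, and set
$$
\eta:=\frac1n\Bigl(\frac{\epsilon}{2n+5}\Bigr)^{n+1}.
$$

Assume that $G$ is not $\QQ$-Cartier at a closed point $z$. Every fractional ideal of $\OO_{Z,z}$ has a reduction with $n$ generators \cite[Sec.8.3]{SH}. So, after shrinking $Z$, there are
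$$
b_1,\dots,b_n\in I(mP_Z)\quad\mbox{and}\quad x_1,\dots,x_n\in I(mG)
$$
such that $\min v(b_\alpha)=v(I(mP_Z))$ and $\min v(x_\alpha)=v(I(mG))$ for every $v$ with a center on $Z$. For $0\leq i<m$, fix nonzero elements $y_i\in I(iG)$, $y'_i\in I(-iG)$ and $h_i\in I(iK_Z)$. Set
$$
O:=H^0(Z,\OO_Z),\quad S:=\textstyle\bigoplus_{i\in\ZZ}I(iG)u^i,\quad
\fn:=\fm_z\oplus\bigoplus_{i\neq0}S_i.
\eqno{(\ref{gap.prop}.4)}
$$
Here $u$ is a variable, and $S$ is a finitely generated domain of dimension $n+1$. Since $G$ is not $\QQ$-Cartier at $z$, we have $S_iS_{-i}\subset\fm_z$ for $i\neq0$. Thus $\fn$ is a graded, maximal ideal. Let the ideals $\fa_l\subset S$ and $c\in O$ be given by Lemmas~\ref{limit.lem}--\ref{cartier.lem}.

For $q\gg0$ set $\kappa:=(2n+5)q$ and $l:=\lfloor\epsilon q/m\rfloor$. Let $\mathcal P$ be the space of polynomials in the $\tau_i$ of degree $\leq lm$. Note that $\mathcal P\,b_\alpha^l\subset O$. Take an integer $0\leq i\leq\epsilon q/\eta$ and write $i=am+i_0$ with $0\leq i_0<m$.

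\medskip
{\it Claim \ref{gap.prop}.5.} If $q\gg0$ then, for every such $i$, the following linear map is injective:
$$
\mathcal P\to\bigl(S_i/(\fa_\kappa\cap S_i)\bigr)^{\oplus n^2},\qquad
Q\mapsto\bigl(Q\,b_\alpha^l\,x_{\alpha'}^a\,y_{i_0}u^i\bigr)_{\alpha,\alpha'}.
$$

Let $Q\neq0$ be in the kernel. Multiplying by $I(-mG)^ay'_{i_0}u^{-i}\subset S_{-i}$, we get that
$$
\fg:=Q\,y_{i_0}y'_{i_0}\,(b_1^l,\dots,b_n^l)(x_1^a,\dots,x_n^a)\,I(-mG)^a\subset\fa_\kappa\cap O.
$$
Since $lm\leq\epsilon q$ and $am\eta\leq\epsilon q$, the assumptions (2--3) give
$$
v(\fg)\leq v(Q)+2\epsilon q\,v(M)+v(y_{i_0}y'_{i_0}).
$$
Write $q-1=a'm+i_1$ with $0\leq i_1<m$. Then $I((q-1)K_Z)$ contains $h_{i_1}I(mK_Z)^{a'}$, so (1) gives
$$
v\bigl(I((q-1)K_Z)\bigr)\leq(q-1)v(K_W)+q\,v(B)+v(h_{i_1})-i_1v(K_W).
$$
Fix an effective $\ZZ$-divisor $\Gamma_0$ on $W$ such that $\Gamma_0\geq\dv(c\,y_{i_0}y'_{i_0}h_{i_1})-i_1K_W$ for all $0\leq i_0,i_1<m$. It does not depend on $q$, $i$ or $Q$. Then (\ref{cartier.lem}.1) holds with
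$$
\Gamma:=\lceil qB\rceil+(Q)_0+\lceil2\epsilon q\rceil M+\Gamma_0.
$$
At a closed point $w\in W$, take coordinates adapted to $B$. The equation of $\lceil qB\rceil$ is a monomial with exponents $\leq\beta q+1$. The rest of $\Gamma$ has multiplicity at most $3C\epsilon q$ plus a constant. For $q\gg0$, the equation of $\Gamma$ therefore contains a monomial whose exponents are all $<q$, so it is not in $\fm_w^{[q]}$. Lemma~\ref{cartier.lem} now says that $\kappa\leq(2n+4)q$. This contradiction proves the claim.

\medskip
Since $\fa_\kappa$ is graded, summing over $i$ gives
$$
\binom{\kappa+n}{n+1}=\dim S/\fa_\kappa\geq\frac{\epsilon q}{\eta}\cdot\frac{\dim\mathcal P}{n^2}\geq\frac{\epsilon q}{\eta}\cdot\frac{(lm)^n}{n^2\,n!}.
$$
Divide by $q^{n+1}$ and let $q\to\infty$. We get $\eta\geq\frac{n+1}{n^2}\bigl(\frac{\epsilon}{2n+5}\bigr)^{n+1}$, contrary to the choice of $\eta$. \qed
\medskip

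In the next two lemmas $O\subset S$ and $\fn$ are as in (\ref{gap.prop}.4). The first one specializes the powers of the maximal ideal of a smooth point to $\fn$. In characteristic 0, specialization is used in a similar way to bound normalized volumes \cite{BL, LX}.

\begin{lem}\label{limit.lem}
Set $d:=n+1$. There are graded ideals $S=\fa_0\supset\fa_1=\fn\supset\fa_2\supset\cdots$ such that
\begin{enumerate}
\item $\dim S/\fa_l=\binom{l+d-1}{d}$,
\item $\fa_l\fa_{l'}\subset\fa_{l+l'}$, and
\item $\phi(\fa_{q(l+d)}\cap O)\subset\fa_l$ for every $q^{-1}$-linear map $\phi:O\to O$.
\end{enumerate}
\end{lem}

Proof. A $q^{-1}$-linear map $\phi:O\to O$ extends to $k(W)$. It maps $I(qiG)$ to $I(iG)$, as one checks on the smooth locus of $Z$. So we get a $q^{-1}$-linear map $\tilde\phi:S\to S$ by setting $\tilde\phi(fu^i):=\phi(f)u^{i/q}$ if $q\mid i$, and $\tilde\phi(fu^i):=0$ otherwise.

Choose a smooth, affine, pointed curve $(\spec\Lambda,0)$ and a morphism from it to $\spec S$ that sends $0$ to $\fn$ and every other closed point $t$ to a smooth point $\fm_t$. Let $\mathfrak A_l\subset S\otimes_k\Lambda$ be the ideal of functions that vanish to order $\geq l$ along the graph, away from $t=0$. The quotient $(S\otimes\Lambda)/\mathfrak A_l$ is finite and torsion free over $\Lambda$, hence locally free. Its fiber over $t\neq0$ is $S/\fm_t^l$. Write its fiber over $0$ as $S/\fa'_l$. Then $\fa'_1=\fn$ and the $\fa'_l$ satisfy (1--2).

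We claim that
$$
\tilde\phi(\fa'_{q(l+d)})\subset\fa'_l.
\eqno{(\ref{limit.lem}.4)}
$$
For $t\neq0$, looking at monomials shows that $\fm_t^{q(l+d)}\subset(\fm_t^l)^{[q]}$. Thus $\tilde\phi$ maps $\fm_t^{q(l+d)}$ to $\fm_t^l$. Given $f=\sum s_i\otimes\lambda_i\in\mathfrak A_{q(l+d)}$, set
$$
f':=\textstyle\sum\tilde\phi(s_i)\otimes\lambda_i^{1/q}\in S\otimes_k\Lambda^{1/q}.
$$
Then $f'(t)=\tilde\phi(f(t))$ at every closed point $t$. The image of $f'$ in the locally free module $\bigl((S\otimes\Lambda)/\mathfrak A_l\bigr)\otimes_\Lambda\Lambda^{1/q}$ vanishes at every $t\neq0$, hence also at $0$. This proves (\ref{limit.lem}.4).

Let $\fa_l$ be the graded ideal spanned by the lowest degree terms of the elements of $\fa'_l$. These ideals again satisfy (2). Since $\fa'_l$ contains the graded ideal $\fn^l$, we can compute in the finite dimensional space $S/\fn^l$, where taking lowest degree terms preserves the dimension of a subspace. This gives (1). Finally, every $f\in\fa_{q(l+d)}\cap O$ is the degree 0 term of some $\tilde f\in\fa'_{q(l+d)}\cap S_{\geq0}$. Then $\tilde\phi(\tilde f)\in\fa'_l\cap S_{\geq0}$, and its degree 0 term is $\phi(f)$. This gives (3). \qed
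\medskip

The variety $Z$ need not be Frobenius split. The point of the last lemma is that it is enough to have splittings locally on a blow-up.

\begin{lem}\label{cartier.lem}
There is a nonzero $c\in O$ with the following property. Let $\fg\subset\fa_\kappa\cap O$ be a nonzero ideal. Let $\Gamma$ be an effective $\ZZ$-divisor on $W$ whose local equation is not in $\fm_w^{[q]}$ for any closed point $w$. Assume that
$$
v\bigl(c\,\fg\,I((q-1)K_Z)\bigr)\leq v\bigl((q-1)K_W+\Gamma\bigr)
\eqno{(\ref{cartier.lem}.1)}
$$
for every valuation $v$ with a center on $Z$. Then $\kappa\leq(2n+4)q$.
\end{lem}

Proof. For $f\in O$ set $\chi(f):=\sup\{l:f\in\fa_l\}$, and let $\bar\chi(f)$ be the limit of the nondecreasing sequence $\chi(f^{p^e})/p^e$. Then $\bar\chi\geq\chi$ and
$$
\bar\chi(f+f')\geq\min\{\bar\chi(f),\bar\chi(f')\},\quad
\bar\chi(ff')\geq\bar\chi(f)+\bar\chi(f'),\quad
\bar\chi(f^p)=p\bar\chi(f).
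$$
We claim that $\bar\chi(f)$ is finite if $f\neq0$. Since $S/(f)$ has dimension $\leq d-1$, there is a $C_f$ such that $\dim_kS/(f,\fn^l)\leq C_fl^{d-1}$ for $l\geq1$. If $f^i\in\fa_l$ then, by (\ref{limit.lem}.1--2),
$$
l^d/d!\leq\dim_kS/\fa_l\leq\dim_kS/(f^i,\fn^l)\leq i\,C_fl^{d-1}.
$$
Thus $\bar\chi(f)\leq d!\,C_f$.

The element $c$ comes from the usual construction of test elements. Take a nonzero $p^{-1}$-linear map $\psi:O\to O$ and $0\neq c_0\in\psi(O)$, and set $c:=c_0^2$. Then $\psi(cO)\supset\psi(c_0^pO)=c_0\psi(O)\supset cO$. So, for every $e'$, there is a $c'\in O$ with $\psi^{e'}(c')=c$, and hence $cf=\psi^{e'}(c'f^{p^{e'}})$.

By (\ref{limit.lem}.3), $\chi(\phi(f))\geq\chi(f)/q-(d+1)$ for every $q^{-1}$-linear $\phi:O\to O$. Apply this to $\psi^{e'}$ and let $e'\to\infty$ to get $\chi(cf)\geq\bar\chi(f)-(d+1)$. Applying it once more gives
$$
\bar\chi\bigl(\phi(cf)\bigr)\geq\bar\chi(f)/q-(2n+4)
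\eqno{(\ref{cartier.lem}.2)}
$$
for every $f\in O$ and every $q^{-1}$-linear $\phi:O\to O$.

Set $\ff:=c\,\fg\,I((q-1)K_Z)$. Choose a nonzero ideal $J\subset O$ whose blow-up $Z'\to Z$ is normal, admits a morphism to $W$, and makes $\ff$ invertible. Let $z'\in Z'$ be a closed point with image $w\in W$, and $\gamma$ a local equation of $(q-1)K_W+\Gamma$ at $w$. Applying (\ref{cartier.lem}.1) to the prime divisors through $z'$ shows that $\gamma\in\ff\,\OO_{Z',z'}$. So $1\in\Phi_q(\ff\,\OO_{Z',z'})$ by (\ref{setup.say}.2).

Choose $0\neq f\in J$ such that $\theta:=\bar\chi(f)$ is the minimum of $\bar\chi$ on $J$; one of any finite set of generators will do. Consider the affine chart $O':=O[J/f]$ of $Z'$. The $O'$-module $\Phi_q(\ff\,O')$ contains 1 after localizing at any maximal ideal, so it contains 1. Since $O'$ is the increasing union of the $J^N/f^N$, we get
$$
f^N\in\Phi_q\bigl(\ff\,J^{Nq}\bigr)
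$$
for all sufficiently large powers $N$ of $p$. By (\ref{setup.say}.1), $f^N$ is thus a sum of terms $\phi(cf')$, where $\phi:O\to O$ is $q^{-1}$-linear and $f'\in\fg J^{Nq}$. Each such $f'$ has $\bar\chi(f')\geq\kappa+Nq\theta$. So (\ref{cartier.lem}.2) gives
$$
N\theta=\bar\chi(f^N)\geq\kappa/q+N\theta-(2n+4).
$$
Since $\theta$ is finite, we can cancel $N\theta$. \qed

\section{Applications}

Again $k$ is any perfect field of characteristic $p>0$.

\subsection*{Dlt modifications}{\ }
\medskip

The following extends the termination part of \cite[Thm.9]{Kol}, for varieties over $k$, from dimension 3 to all dimensions.

\begin{cor}\label{dlt.cor}
Let $Y$ be a normal variety and $\Delta$ a boundary such that $K_Y+\Delta$ is $\RR$-Cartier. Let $g:X\to Y$ be a log resolution, and $H$ a $g$-ample, exceptional $\RR$-divisor with very general coefficients. Set $\Theta:=g^{-1}_*\Delta+\sum\theta_iE_i$, where $0<\theta_i\leq1$.

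Then the $(X,\Theta)$-MMP with scaling of $H$ has only finitely many steps. If they exist and every $\theta_i=1$, then it ends with a dlt modification $g_m:X^m\to Y$ whose exceptional divisors are $\QQ$-Cartier and support a $g_m$-ample $\RR$-divisor.
\end{cor}

Proof. Conditions (i--v) of Theorem~\ref{main.thm} hold with $e_i=\theta_i+a(E_i,Y,\Delta)$, and (vi--vii) hold by Remark~\ref{main.thm}.4. The pairs $(X^j,\Theta^j)$ stay dlt by (\ref{steps.defn}.1). \qed

\subsection*{Pairs with a complement}{\ }
\medskip

Proposition~\ref{special.prop} does not need $X\to Y$ to be birational. It therefore also applies in the setting that is treated in characteristic 0 by \cite{Bir, HX}.

\begin{cor}\label{compl.cor}
Let $X\to Y$ be a projective morphism of varieties with $X$ smooth, and $\Theta$ a $\QQ$-boundary with snc support. Assume that there is a $\QQ$-divisor $F\geq0$ such that $(X,\Theta+F)$ is log canonical and $K_X+\Theta+F\sim_{\QQ,Y}0$. Then, for any scaling divisor $H$, there is no infinite $(X,\Theta)$-MMP over $Y$ with $r_j\to0$.
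\end{cor}

Proof. We may assume that $k$ is algebraically closed and $Y$ is affine. Since $(X,\Theta+F)$ is log canonical, $F$ contains no log canonical center of $(X,\Theta)$. Each $F^j\sim_{\QQ,Y}-(K_{X^j}+\Theta^j)$ is $\QQ$-Cartier. Apply Proposition~\ref{special.prop}, with a single $F_1$ that is a multiple of $F$. \qed

\subsection*{The remaining case}{\ }

\begin{say}[Comments on (\ref{main.thm}.vii)]\label{open.say}
One expects Theorem~\ref{main.thm}.1 to hold without (vii), but we do not prove this. By (\ref{main.thm}.3), only the case $r_j\to0$ is in question.

We used (vii) only to arrange that $F$ contains no log canonical center. This makes the restriction of $F$ to each persistent stratum vertical, which leads to the uniform bound of Claim~\ref{small.prop}.4. On a persistent stratum inside $F$, we know only that the log canonical class is pseudo-effective, and we have no such bound.
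\end{say}

\end{document}
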